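# A Voronoi-cell proof of the Ganti–Haenggi SIR tail theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganti and Haenggi stated that in every stationary cellular network, with arbitrary i.i.d. fading, the signal-to-interference ratio satisfies $\mathbb P(\mathsf{SIR}>\theta)\sim(\theta/\mathsf{EFIR})^{-\delta}$. Their argument exchanges a limit and an integral without justification. Miyoshi and Shirai justified the exchange by Laplace-transform estimates, under extra hypotheses on both the network and the fading. We give a shorter proof with no extra hypotheses. After rescaling, the region covered by a station converges to a disc. By the triangle inequality, it stays inside a fixed dilate of the station's Voronoi cell with respect to the interferers whose fading is at least average. Dominated convergence then gives the theorem.

## 1. The theorem

The base stations form a simple, stationary, almost surely nonempty point process $\Phi\subset\mathbb R^2$ of intensity $\lambda\in(0,\infty)$. The fading variables $h_x\ge0$, $x\in\Phi$, are i.i.d. with mean $1$ and independent of $\Phi$. Fix $\alpha>2$ and put $\delta=2/\alpha$. A user at the origin $o$ is served by the nearest station $x_0$, and

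$$
p_{\rm s}(\theta)=\mathbb P(\mathsf{SIR}>\theta)
=\mathbb P\Big(h_{x_0}|x_0|^{-\alpha}>\theta\sum_{y\in\Phi\setminus\{x_0\}}h_y|y|^{-\alpha}\Big).
$$

Let $\mathbb P^!_o$ be the reduced Palm probability. Under it, a station with fading $h$ sits at $o$, and $\Phi$ denotes the *other* stations. The variables $h$ and $(h_y)$ are again i.i.d. and independent of $\Phi$. The expected fading-to-interference ratio is defined by

$$
\mathsf{EFIR}^\delta=\lambda\pi\,\mathbb E^!_o\big[(h/I_\infty)^\delta\big],
\qquad I_\infty=\sum_{y\in\Phi}h_y|y|^{-\alpha}.
$$

Put $q=\mathbb P(h\ge1)$. Since $\mathbb Eh=1$, we have $q>0$ and $\mathbb E h^\delta\le1$.

> **Theorem.** For every such point process and fading law, $0<\mathsf{EFIR}<\infty$ and
> $$p_{\rm s}(\theta)\sim(\theta/\mathsf{EFIR})^{-\delta},\qquad\theta\to\infty .$$
> Moreover, $\theta^\delta p_{\rm s}(\theta)\le 4\,\mathbb E[h^\delta]/q$ for all $\theta>0$.

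The asymptotic relation is the main theorem of Ganti and Haenggi [1, Theorem 4], in the generality stated there.

### Previous results

Ganti and Haenggi [1] apply the Campbell–Mecke formula, rescale space, and pass to the limit inside an expectation and an integral over $\mathbb R^2$. Miyoshi and Shirai pointed out that this last step is not justified ([3] and [4, Remark 2.2]). Section 4 shows that the gap is substantive. The Poisson and Ginibre cases with Rayleigh fading had been proved earlier in [2].

The simplest complete proof I know for general point processes is that of Miyoshi and Shirai [3], refined in [4, Theorem 2.1]. In the plane, it requires three additional hypotheses:

1. $\mathbb Ee^{-sh}\le cs^{-p}$ for some $c,p>0$ and all $s\ge1$.
2. The circumscribed radius of the typical Voronoi cell has a finite second moment.
3. For some $k>\delta/p$, the distance from the typical station to its $k$-th nearest neighbour has a finite second moment.

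They verify the last two separately for Poisson and isotropic determinantal processes, and exhibit a mixed lattice that their theorem does not cover. The first hypothesis excludes fading with an atom at $0$.

### What is new

The proof below replaces their estimates by one set inclusion, (3), and removes all three hypotheses. To my knowledge it is the first complete proof of the theorem as originally stated. The finiteness of the EFIR and the bound for all $\theta$ come with no extra work.

The Palm formulation and the idea of rescaling come from [1]. Integrating over the Voronoi cell and looking for a majorant come from [3, 4]. Bounding the interference by one of its terms is the familiar dominant-interferer idea [5], which Haenggi [6] uses geometrically to obtain outer bounds on coverage regions and universal coverage bounds. The new ingredient is the majorant: the Voronoi cell of the process *thinned according to its fading*.

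## 2. Standard facts

The only result we use from point process theory is the Campbell–Mecke formula, which defines the Palm probability (see [7, Ch. 13]). Let

$$\omega_x=\big(h_x,\{(y-x,h_y):y\in\Phi\setminus\{x\}\}\big)$$

be the network seen from station $x$. For measurable $f\ge0$, the formula says

$$\mathbb E\sum_{x\in\Phi}f(x,\omega_x)=\lambda\,\mathbb E^!_o\int_{\mathbb R^2} f(x,\omega)\,dx .$$

Suppose a measurable rule $A$ assigns to each station $x$ the region $x+A(\omega_x)$. Taking $f(x,\omega)=\mathbf 1\{-x\in A(\omega)\}$ gives

$$
\mathbb E\,\#\{\text{stations whose region contains }o\}=\lambda\,\mathbb E^!_o[\operatorname{area}A].
\tag{1}
$$

We also recall why the model is well defined.

**(a) The nearest station is almost surely unique.** The locations equidistant from two stations lie on countably many lines, so they form a set of area zero. By stationarity and Fubini's theorem, $o$ is almost surely not in this set.

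**(b) $I_\infty<\infty$ almost surely under $\mathbb P^!_o$.** For the stationary process,

$$\mathbb E\sum_{y\in\Phi,\ |y|>1}h_y|y|^{-\alpha}=\lambda\int_{|y|>1}|y|^{-\alpha}\,dy<\infty .$$

Since $\Phi$ is locally finite and $|y-x|/|y|\to1$ as $|y|\to\infty$, almost surely $\sum_{y\ne x}h_y|y-x|^{-\alpha}$ is finite at every station $x$. A property that almost surely holds at every station holds $\mathbb P^!_o$-almost surely.

## 3. Proof of the theorem

Work under $\mathbb P^!_o$, and call a station $y$ *strong* if $h_y\ge1$. Let $I(u)=\sum_{y\in\Phi}h_y|u-y|^{-\alpha}$ be the interference at $u$. Define two Voronoi cells of the origin:

$$
\begin{aligned}
V&=\{u:\ |u|<|u-y|\ \text{ for all }y\in\Phi\},\\
W&=\{u:\ |u|<|u-y|\ \text{ for all strong }y\in\Phi\}.
\end{aligned}
$$

**Step 1: rescale.** The station at $o$ serves the region $A=\{u\in V:\theta|u|^\alpha I(u)<h\}$ with SIR above $\theta$. This region is empty if $h=0$. Otherwise $A=tK_t$, where

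$$
t=(h/\theta)^{1/\alpha},\qquad K_t=\{z:\ tz\in V,\ \ |z|^\alpha I(tz)<1\}.
$$

By (1) and (a),

$$
\theta^\delta p_{\rm s}(\theta)=\lambda\,\mathbb E^!_o\big[h^\delta\operatorname{area}K_t\big],
\tag{2}
$$

where the event $h=0$ contributes nothing.

**Step 2: dominate.** We claim that

$$
K_t\subseteq 2W\qquad\text{for every }t>0 .
\tag{3}
$$

Let $z\in K_t$ and let $y$ be strong. Then $|tz-y|>t|z|$, because $tz\in V$. Also $|tz-y|>|z|$, because $|z|^\alpha|tz-y|^{-\alpha}\le|z|^\alpha I(tz)<1$. Hence

$$
\big|\tfrac z2-y\big|\ \ge\ |tz-y|-\big|t-\tfrac12\big|\,|z|\ >\ \Big(\max\{t,1\}-\big|t-\tfrac12\big|\Big)|z|\ \ge\ \big|\tfrac z2\big| .
$$

So $z/2\in W$, which proves (3).

Now apply (1) to the rule that assigns $W$ if $h\ge1$ and $\emptyset$ otherwise. The resulting regions are the Voronoi cells of the process of strong stations, so they are disjoint. Since $W$ is independent of $h$, this gives $\lambda q\,\mathbb E^!_o[\operatorname{area}W]\le1$. By the same independence,

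$$
\lambda\,\mathbb E^!_o\big[h^\delta\operatorname{area}(2W)\big]\le 4\,\mathbb E[h^\delta]/q<\infty .
\tag{4}
$$

**Step 3: take the limit.** Fix a realization and a point $z$. Let $\theta\to\infty$, so that $t\to0$. The points of $\Phi$ are bounded away from $o$. Hence $tz\in V$ eventually, and $|tz-y|/|y|\to1$ uniformly in $y\in\Phi$, which gives $I(tz)\to I_\infty$.

Thus the indicator of $K_t$ converges to that of the disc $\{z:|z|^\alpha I_\infty<1\}$, except possibly on its boundary circle. This disc has area $\pi I_\infty^{-\delta}$. By (3) and (4), the function $h^\delta\mathbf 1_{2W}(z)$ dominates $h^\delta\mathbf 1_{K_t}(z)$ and is integrable with respect to $\mathbb P^!_o\otimes dz$. Dominated convergence in (2) yields

$$
\theta^\delta p_{\rm s}(\theta)\ \longrightarrow\ \lambda\pi\,\mathbb E^!_o\big[h^\delta I_\infty^{-\delta}\big]=\mathsf{EFIR}^\delta .
$$

Equations (2)–(4) give $\theta^\delta p_{\rm s}(\theta)\le4\,\mathbb E[h^\delta]/q$ for every $\theta>0$, so the limit is finite. It is positive by (b) and $q>0$. $\qquad\blacksquare$

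## 4. Comparison with the earlier arguments

**The constant.** The arguments in [1, 3, 4] integrate out the serving fading and rescale by $\theta^{-1/\alpha}$. They then need a second substitution, polar coordinates, and the tail-integral formula for $\mathbb Eh^\delta$. Rescaling once by $(h/\theta)^{1/\alpha}$ removes these steps, and the constant appears as the area of a disc.

**The domination.** In [3, 4] the majorant is built from the circumscribed radius of $V$. Proving it integrable takes a Gamma-function representation of $x^{-\delta}$, an infinite product of Laplace transforms, a truncation of that product at the $k$-th neighbour, and the splitting of an integral. The resulting moment conditions must then be checked for each model. Here the majorant involves only the *area* of a Voronoi cell, whose mean is finite because cells do not overlap.

**Why domination cannot be skipped.** The computation in [1] never uses that the *interfering* gains are i.i.d. and independent of $\Phi$. Without that assumption it can give a false answer.

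To see this, let $G\in(0,1]$ satisfy $\mathbb P(G\le s)=s^{\delta/2}$, and let $U$ be independent of $G$ and uniform on $[0,1]^2$. Put

$$\Phi=U+\mathbb Z^2+\big\{(0,0),\,(G^{1/\alpha}/2,\,0)\big\}.$$

Give the serving link gain $1$ and every interfering link gain $G$. The Campbell–Mecke formula, the rescaling and the pointwise limit all remain valid. Each station has a neighbour at distance $G^{1/\alpha}/2$, so $I_\infty\ge2^\alpha$ and the predicted limit of $\theta^\delta p_{\rm s}(\theta)$ is finite.

However, $|x_0|\le1$, so

$$\frac1{\mathsf{SIR}}\le G\sum_{y\in\Phi}\min\{1,|y|^{-\alpha}\}\le MG$$

for a constant $M=M(\alpha)$. Hence $p_{\rm s}(\theta)\ge(M\theta)^{-\delta/2}$ for large $\theta$, and $\theta^\delta p_{\rm s}(\theta)\to\infty$. A correct proof must therefore use the assumption on the interfering gains. Ours uses it in (4).

## 5. Other dimensions and fading of infinite mean

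The same proof covers the whole setting of [4, Theorem 2.1], again without the extra hypotheses.

> **Corollary.** Consider the model in $\mathbb R^d$, with $\alpha>d$ and $\delta=d/\alpha$. Replace $\mathbb Eh=1$ by $0<\mathbb Eh^\delta<\infty$, and let $\kappa_d$ be the volume of the unit ball. Then
> $$\lim_{\theta\to\infty}\theta^\delta p_{\rm s}(\theta)=\lambda\kappa_d\,\mathbb E^!_o\big[(h/I_\infty)^\delta\big]\in(0,\infty).$$

*Proof.* Multiplying all fading variables by a positive constant changes neither side, so we may assume $q>0$. Fact (a) holds with hyperplanes in place of lines. For (b), use

$$
\mathbb E\sum_{y\in\Phi}\min\{1,h_y|y|^{-\alpha}\}
=\lambda\,\mathbb E[h^\delta]\int_{\mathbb R^d}\min\{1,|y|^{-\alpha}\}\,dy<\infty .
$$

Almost surely the truncated sum is finite, so only finitely many of its terms are truncated. Hence $\sum_{|y|>1}h_y|y|^{-\alpha}<\infty$, and (b) follows as before. Section 3 now applies with volume in place of area, $\kappa_d$ in place of $\pi$, and $2^d$ in place of $4$. $\qquad\blacksquare$
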